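\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsfonts,fullpage}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\G}{\widetilde{\mathcal{G}}}
\newcommand{\Gr}{\widetilde{\mathcal{G}_r}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{Curved graph homology via a leaf-attaching homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lazarev and Schedler computing the homology of Kontsevich's graph and ribbon graph complexes with univalent vertices allowed. The proof rests on one identity: the anticommutator of the differential with the operator attaching a leaf next to every half-edge is triangular, and its diagonal entries count the half-edges which do not lie on leaves. This yields an explicit projection onto the span of disjoint unions of odd stars, with no spectral sequences. We also give direct proofs of their normal forms for nontrivially curved $A_\infty$- and $L_\infty$-algebras, and correct the coefficients of the normal form in the cyclic $A_\infty$ case.
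\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A finite-dimensional cyclic $A_\infty$- or $L_\infty$-algebra determines a cycle in a complex spanned by graphs, by a construction of Kontsevich \cite{K1,K2}. If the algebra has curvature, the graphs acquire univalent vertices. Lazarev and Schedler \cite[Theorem 3.18]{LS} discovered that the homology of these larger complexes can be computed completely. For ribbon graphs it is spanned by disjoint unions of stars with an odd number of edges, and for ordinary graphs by disjoint unions of single edges.

The purpose of this note is to give a simpler proof of this result, which is Theorem \ref{main} below. The proof in \cite{LS} passes to connected graphs, filters them by the number of so-called interior vertices, and splits the associated graded complex according to the interior subgraph. There are then three cases. One is handled by a homotopy depending on a chosen half-edge, one by a second spectral sequence, and one by a computation with line segments. We replace all of these steps by a single identity in the original complex.

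Informally, the argument runs as follows. Let $s$ attach a new leaf next to each half-edge in turn. Almost all terms of $ds+sd$ cancel in pairs, and what is left is a sum over the edges which are not leaves. Each of these contributes the original graph twice, together with graphs in which that edge has been traded for a leaf. So $ds+sd$ is triangular, and is invertible modulo the graphs all of whose edges are leaves. These are the unions of stars. The argument is the same for ordinary and ribbon graphs, connected or not, and for all Betti numbers.

The idea of using a new leaf as a homotopy is due to \cite{LS}, where it is applied at one half-edge on an associated graded complex. Summing a homotopy over all positions to obtain a counting operator is also a known device; it is used for cyclic derivations in \cite[Lemma 2.17]{LS}, and for another differential on graphs in \cite[Proposition 1]{KWZ}. Our contribution is the observation that, after summation, the leaf homotopy works for the full differential. Related reductions for graph complexes with a different differential, by spectral sequences involving ``antennas,'' appear in \cite[Proposition 3.4]{W} and \cite[Proposition 6]{Z}, and Burgunder \cite{B} removes bivalent vertices by an explicit homotopy. As noted in \cite{LS}, the case of ordinary graphs can also be deduced from the stable Lie algebra homology computed in \cite{GS}.

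Lazarev and Schedler also classify algebras with nonzero curvature up to gauge equivalence \cite[Theorems 2.1 and 2.8]{LS}. In \S\ref{algsec}, which is independent of \S\ref{graphsec}, we derive their normal forms directly. In the cyclic $A_\infty$ case the shape of the normal form is as they state, but their formula for its coefficients fails in general (Example \ref{counter}). We replace it by a recursive formula. Their results on stability maps and on other operads are not discussed here.

\subsection{Notation and conventions}
We follow the conventions of \cite{LS}, and all references to that paper are to its arXiv version. The ground field is $\CC$, although \S\ref{graphsec} is valid over any field of characteristic zero. In \S\ref{algsec}, spaces are $\ZZ/2$-graded, $\Pi$ denotes parity reversion, commutators are graded, and maps between completed algebras are continuous.

\section{Homology of the curved graph complexes}\label{graphsec}
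\subsection{The complexes}
A \emph{graph} is a finite set of half-edges with two partitions, one into nonempty sets called vertices and one into pairs called edges. A \emph{ribbon graph} has, in addition, a cyclic order at each vertex. We treat the two cases together; for ordinary graphs one ignores all mention of cyclic orders.

An \emph{orientation} is an ordering of the half-edges and an ordering of the vertices, with the rule that a transposition in either changes the sign. We write it as a signed monomial in anticommuting symbols, one for each half-edge and one for each vertex. Let $C_n$ be the span of the isomorphism classes of oriented graphs with $n$ edges, where reversing the orientation is identified with multiplying by $-1$. Thus a graph is zero precisely when it has an orientation-reversing automorphism.

Let $e$ be an edge with halves $x,y$ at distinct vertices $u,v$, respectively. The graph $d_e\Gamma$ is obtained by deleting $x$ and $y$ and merging $u$ into $v$. Cyclic orders $(a_1,\ldots,a_i,x)$ and $(b_1,\ldots,b_j,y)$ merge to $(a_1,\ldots,a_i,b_1,\ldots,b_j)$, and the orientation changes by
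\begin{equation}\label{orient}
xyu\cdot\omega\longmapsto\omega .
\end{equation}
Since $xyuv=yxvu$, this does not depend on which end of $e$ is called $u$. We set $d_e\Gamma=0$ if $e$ is a loop, or if $e$ is \emph{isolated}, i.e., both its ends are univalent (vertices of valence zero are not allowed).

\begin{definition}
The \emph{curved graph complex} $\G$ and the \emph{curved ribbon graph complex} $\Gr$ are the spaces $\prod_{n}C_n$, formed from ordinary and ribbon graphs respectively, with the differential $d=\sum_e d_e$. The degree of a graph is its number of vertices.
\end{definition}

Call an edge a \emph{leaf} if it has a univalent end, and \emph{inner} otherwise. A \emph{star} is a tree consisting of a central vertex joined to $k\geq1$ univalent vertices.

\begin{theorem}[Lazarev--Schedler]\label{main}\
\begin{enumerate}
\item[(a)] The homology of $\Gr$ is the space of formal linear combinations of graphs each of whose components is a star with an odd number of edges.
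\item[(b)] The homology of $\G$ is the space of formal linear combinations of graphs each of whose components is an isolated edge.
\end{enumerate}
\end{theorem}

We first identify the spaces in the statement. Let $\cS$ be the space of formal linear combinations of graphs with no inner edges, i.e., of disjoint unions of stars.

\begin{lemma}\label{stars}
The nonzero graphs in $\cS$ are exactly those listed in Theorem \ref{main}, and $d\cS=0$.
\end{lemma}
\begin{proof}
Orient a star with center $v$ by $(x_1y_1u_1)\cdots(x_ky_ku_k)\,v$, with one factor for each leaf and its univalent end. These factors are odd, so a permutation of the leaves acts by its sign. Hence, for $k\geq2$, an ordinary star is zero, and a ribbon star, whose automorphisms are the rotations, is nonzero exactly when $k$ is odd. For $k=1$, the flip transposes two vertices and two half-edges, and so preserves the orientation.

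Each nonzero star has an even number of vertices. Therefore, permuting isomorphic components introduces no signs, which proves the first assertion. Also, $\cS$ is concentrated in even degrees. Since $d$ preserves $\cS$ and lowers the degree by one, $d\cS=0$.
\end{proof}

\subsection{The homotopy}
Given a half-edge $a$ of $\Gamma$, let $s_a\Gamma$ be the result of attaching a new leaf to the vertex of $a$, immediately after $a$ in the cyclic order. Denote the new univalent vertex by $u'$, its half-edge by $x'$, and the other new half-edge by $y'$. We orient $s_a\Gamma$ by multiplying the orientation of $\Gamma$ on the left by $x'y'u'$. Set
\[
s\Gamma:=\sum_a s_a\Gamma,\qquad \Delta:=ds+sd .
\]
The operator $s$ involves no choices, so it is well defined on isomorphism classes. The operator $\Delta$ preserves the numbers of edges and vertices, and commutes with $d$. Write $e(a)$ for the edge containing $a$.

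\begin{lemma}\label{key}
For every oriented graph $\Gamma$,
\begin{equation}\label{keyeq}
\Delta\Gamma=\sum_{a\,:\,e(a)\text{ is inner}}\bigl(\Gamma+d_{e(a)}s_a\Gamma\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Fix $a$. There are three kinds of edges to contract in $s_a\Gamma$.

(i) Contracting the new leaf gives back $\Gamma$, by \eqref{orient}.

(ii) For an edge $e\neq e(a)$ of $\Gamma$, we have $d_es_a\Gamma=-s_ad_e\Gamma$. Indeed, both sides vanish if $e$ is a loop or is isolated. Otherwise the underlying graphs agree, since $y'$ still immediately follows $a$ after $e$ is contracted. The sign comes from
\begin{equation}\label{sign}
x'y'u'\cdot xyu\cdot\omega=-\,xyu\cdot x'y'u'\cdot\omega .
\end{equation}
The half-edges of $d_e\Gamma$ are exactly the $a$ with $e(a)\neq e$, so these terms cancel all of $sd\Gamma$.

(iii) Contracting $e(a)$ gives $d_{e(a)}s_a\Gamma$.

Thus $\Delta\Gamma$ is the sum of $\Gamma+d_{e(a)}s_a\Gamma$ over all half-edges $a$. Suppose now that $e(a)$ is a leaf, with halves $x,y$ and with $x$ at a univalent vertex $u$. Whether $a=x$ or $a=y$, attaching the new leaf and contracting the old one puts $y'$ in the position formerly occupied by $y$. So we recover $\Gamma$, with $x,y,u$ renamed $x',y',u'$. By \eqref{sign}, $d_{e(a)}s_a\Gamma=-\Gamma$, and the summand vanishes.
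\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F_k\subseteq C_n$ be spanned by the graphs with at most $k$ inner edges, so that $F_n=C_n$ and $F_0=\cS\cap C_n$. If $e(a)$ is inner, then $d_{e(a)}s_a\Gamma$ is either zero or has one inner edge fewer than $\Gamma$. Indeed, $e(a)$ has disappeared, the new edge is a leaf, and the other edges keep their type because the merged vertex is not univalent. Hence \eqref{keyeq} gives
\[
\Delta F_0=0,\qquad (\Delta-2k)F_k\subseteq F_{k-1}\quad(k\geq1).
\]
It follows that the operator
\begin{equation}\label{proj}
P:=\prod_{k=1}^{N}\Bigl(1-\frac{\Delta}{2k}\Bigr)\qquad\text{on }C_n,\quad N\geq n,
\end{equation}
maps $C_n$ into $\cS$, is the identity on $\cS\cap C_n$, and does not depend on $N$. In particular, $P$ commutes with $d$, and $Pd=dP=0$ by Lemma \ref{stars}.

Since $P$ kills boundaries and fixes $\cS$, no nonzero element of $\cS$ is a boundary. On the other hand, $1-P=\Delta\,r(\Delta)$ on $C_n$ for a polynomial $r$. So, for every cycle $z\in C_n$,
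\[
z-Pz=d\bigl(s\,r(\Delta)z\bigr).
\]
As $d$ maps $C_n$ to $C_{n-1}$, a formal linear combination is a cycle exactly when its part in each $C_n$ is one. Thus every cycle is homologous to a unique element of $\cS$, and Lemma \ref{stars} finishes the proof.
\end{proof}

We also recover \cite[Corollary 3.20]{LS}.
\begin{corollary}
A cycle consisting of nonempty graphs without univalent vertices is a boundary in $\G$ or $\Gr$.
\end{corollary}
\begin{proof}
Such graphs have Euler characteristic at most zero, while a nonempty union of stars has positive Euler characteristic. Since $P$ preserves the Euler characteristic, it kills the cycle.
\end{proof}

\section{Normal forms of curved (cyclic) algebras}\label{algsec}
\subsection{The noncyclic case}
Let $V$ be a finite-dimensional space and $W=\Pi V^*$. Let $A$ be the completed tensor algebra $\hat TW$ or the completed symmetric algebra $\hat SW$, with augmentation ideal $I$. A curved $A_\infty$- or $L_\infty$-structure, respectively, is an odd derivation $m$ of $A$ with $m^2=0$. Its constant term is the derivation $\partial$ given on $W$ by evaluation at the curvature $c\in V_0$. A gauge equivalence replaces $m$ by $e^\xi me^{-\xi}$, for an even derivation $\xi$ preserving $I$.

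Assume throughout that $c\neq0$. Choose an odd $\epsilon\in W$ with $\partial\epsilon=1$, and let $Y=\ker(\partial|_W)$, so that $W=\CC\epsilon\oplus Y$.

\begin{theorem}[{\cite[Theorem 2.1]{LS}}]\label{rect}
The structure $m$ is gauge equivalent to $\partial$.
\end{theorem}
For $L_\infty$-algebras this is the formal version of the rectification theorem for odd vector fields \cite{Sh}. For $A_\infty$-algebras it is an observation of Kontsevich; see \cite[Remark 7.3]{P}. We include the usual change of coordinates because we will need it below.
\begin{proof}
The element $m(\epsilon)\in1+I$ is invertible and is killed by $m$. So $\theta:=\epsilon\,m(\epsilon)^{-1}$ satisfies $m(\theta)=1$. Define an endomorphism $\varphi$ of the algebra $A$ by
\[
\varphi(\epsilon)=\theta,\qquad \varphi(y)=m(\theta y)=y-\theta\,m(y)\quad(y\in Y).
\]
It is the identity modulo $I^2$, so $\varphi=e^\xi$ for the even derivation $\xi=\log\varphi$. The equation $m\varphi=\varphi\partial$ holds on generators, and hence on $A$.
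\end{proof}

\subsection{The cyclic case}
Now let $V$ have an inner product $(-,-)$, i.e., an even nondegenerate graded symmetric form. It induces a pairing $\langle-,-\rangle$ on $W$. For even $v,v'\in V$, the elements $\ell_v:=(v,-)$ of $W$ are odd, and $\langle\ell_v,\ell_{v'}\rangle=(v,v')$. Let $L=A/(\CC+\overline{[A,A]})$ be the space of cyclic words modulo constants.

We use the standard description of cyclic derivations by Hamiltonians \cite{K1,HL}. To a word $F=w_1\cdots w_n$ one associates the derivation
\[
X_F(w)=\sum_j\pm\, w_{j+1}\cdots w_nw_1\cdots w_{j-1}\,\langle w_j,w\rangle\qquad(w\in W),
\]
with Koszul signs. Then $\{F,G\}:=X_F(G)$ makes $L$ a Lie superalgebra, and $F\mapsto X_F$ is an isomorphism onto the Lie superalgebra of cyclic derivations. The bracket of words of lengths $i$ and $j$ has length $i+j-2$. Accordingly, a curved cyclic structure is $m=X_M$, where $M\in L$ is odd and $\{M,M\}=0$. The linear part of $M$ is $\ell_c$. Cyclic gauge equivalences are the maps $e^{\ad H}$, where $H$ is even and has no linear part.

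Fix an even $c'\in V$ with $(c,c')=1$, take $\epsilon=\ell_{c'}$, and put $q=(c',c')$. For a sequence of scalars $t=(t_1,t_2,\ldots)$, set
\[
N_t:=\ell_c+\sum_{i\geq1}\frac{t_i}{2i+1}\,\epsilon^{2i+1},\qquad p(z):=\sum_{i\geq1}t_iz^{2i}.
\]
Then $X_{N_t}(w)=w(c)+p(\epsilon)\,w(c')$. In other words, the curvature is $c$, the operations of odd arity vanish, and
\[
m_{2i}(x_1,\ldots,x_{2i})=t_i\,(c',x_1)\cdots(c',x_{2i})\,c',
\]
up to a sign depending only on $i$ and on conventions. Even powers of $\epsilon$ vanish in $L$, since $2\epsilon^{2i}=[\epsilon,\epsilon^{2i-1}]$. As $X_{N_t}(N_t)$ is a series in $\epsilon^2$, we have $\{N_t,N_t\}=0$.

\begin{theorem}\label{cyc}
Let $M$ be a curved cyclic structure with curvature $c\neq0$.
\begin{enumerate}
\item[(a)] In the $A_\infty$ case, $M$ is gauge equivalent to $N_t$ for a unique sequence $t$.
\item[(b)] In the $L_\infty$ case, $M$ is gauge equivalent to $\ell_c$.
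\end{enumerate}
\end{theorem}
The sequence $t$ is computed in Proposition \ref{inv}. The following lemma is a form of \cite[Lemma 2.17]{LS}, and its proof is the algebraic counterpart of attaching a leaf.

\begin{lemma}\label{poinc}
If $F\in L$ and $\partial F=0$, then $F=g(\epsilon)+\partial H$ for some odd power series $g$ and some $H\in L$.
\end{lemma}
\begin{proof}
Let $\sigma$ be the odd derivation with $\sigma(\epsilon)=0$ and $\sigma(y)=\epsilon y$ for $y\in Y$. The derivation $[\partial,\sigma]$ kills $\epsilon$ and fixes $Y$, so it counts the letters from $Y$. The part $F_k$ of $F$ with $k$ such letters is $\partial$-closed. Hence $F_k=\partial(\sigma F_k)/k$ for $k\geq1$, while $F_0$ is a series in $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cyc}, except for uniqueness]
Suppose that $R:=M-N_t$ has only terms of length at least $n$. This is so for $n=2$ and $t=0$. The part of length $n-1$ of the equation $2\{N_t,R\}+\{R,R\}=0$ reads $\partial R_n=0$. By the lemma, $R_n=\lambda\epsilon^n+\partial H$ for a scalar $\lambda$ and an even $H$ of length $n+1$. Modulo terms of length greater than $n$,
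\[
e^{\ad H}M\equiv M-\partial H\equiv N_t+\lambda\epsilon^n,
\]
and the right side is again a normal form. Iterate this step. The lengths of the successive $H$ are at least three and tend to infinity. So, by the Baker--Campbell--Hausdorff formula, the composite converges to a single gauge equivalence, which carries $M$ to a normal form. In the $L_\infty$ case, $\epsilon^2=0$, and every $N_t$ equals $\ell_c$.
\end{proof}

To determine $t$ in the $A_\infty$ case, we evaluate $M$ along an integral curve of $m$. This is in the spirit of evaluating a potential at a Maurer--Cartan element; cf.\ \cite{CL}. Let $\CC[[\tau]]$ be the completed tensor algebra on one odd generator, with the odd derivation $D$ given by $D\tau=1$. Then $D$ kills even series and divides odd series by $\tau$. Cyclic words in $\tau$ modulo constants are identified with odd series, and $D$ induces zero on this quotient.

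\begin{definition}
A \emph{trajectory} of $m$ is an even homomorphism $\gamma:A\to\CC[[\tau]]$ of augmented algebras such that $\gamma m=D\gamma$.
\end{definition}
For every odd $a\in A$, a trajectory satisfies
\begin{equation}\label{traj}
\gamma(a)=\tau\,\gamma(m(a)).
\end{equation}
Trajectories exist: with $\varphi$ and $\theta$ as in the proof of Theorem \ref{rect}, send $\theta$ to $\tau$ and $\varphi(Y)$ to zero.

\begin{proposition}\label{inv}
The odd series $f_M:=\gamma(M)$ is independent of the trajectory $\gamma$ and is gauge invariant. If $M$ is gauge equivalent to $N_t$, then
\begin{equation}\label{fM}
f_M=\tau\bigl((c,c)+p(\eta)\bigr)+\sum_{i\geq1}\frac{t_i}{2i+1}\,\eta^{2i+1},
\qquad\text{where }\ \eta=\tau\bigl(1+q\,p(\eta)\bigr).
\end{equation}
This equation determines $t$.
\end{proposition}
\begin{proof}
We have $m(M)=\{M,M\}=0$ in $L$. Applying Lemma \ref{poinc} to $\varphi^{-1}(M)$ gives $M=g(\theta)+m(H)$. By \eqref{traj}, every trajectory sends $\theta$ to $\tau$. So $\gamma(M)=g(\tau)$, independently of $\gamma$. If $\psi$ is a gauge equivalence, viewed as an automorphism of $A$, then $\gamma\psi^{-1}$ is a trajectory of $\psi m\psi^{-1}$, and it sends $\psi(M)$ to $\gamma(M)$. This proves gauge invariance.

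We may now assume that $M=N_t$. Then $m(\epsilon)=1+q\,p(\epsilon)$ and $m(\ell_c)=(c,c)+p(\epsilon)$. Applying \eqref{traj} to $\epsilon$ and $\ell_c$ yields \eqref{fM}, with $\eta=\gamma(\epsilon)$. Finally, the coefficient of $\tau^{2i+1}$ in \eqref{fM}, for $i\geq1$, is $\frac{2i+2}{2i+1}\,t_i$ plus a polynomial in $q,t_1,\ldots,t_{i-1}$. So $t$ can be recovered recursively.
\end{proof}
This proves the uniqueness in Theorem \ref{cyc}(a), and gives the following.
\begin{corollary}
Two cyclic $A_\infty$-structures $M,M'$ on the same inner product space, with the same nonzero curvature, are gauge equivalent if and only if $f_M=f_{M'}$.
\end{corollary}

\section{Examples and concluding remarks}
\begin{example}\label{tree}
The projection \eqref{proj} does not simply discard the graphs with inner edges. Let $\Gamma$ be the ribbon tree with two trivalent vertices and four leaves. It has one inner edge, so \eqref{keyeq} has two summands. The two graphs $d_{e(a)}s_a\Gamma$ are stars with five edges. They differ by moving the new leaf past two others, which is an even permutation, so they are equal. Calling this oriented star $\Sigma$, we obtain $\Delta\Gamma=2\Gamma+2\Sigma$ and $P\Gamma=-\Sigma$.

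Thus the coefficient of $\Sigma$ in the homology class of a curved cyclic $A_\infty$-algebra involves $(m_2(c,c),m_2(c,c))$, and not only $(m_4(c,c,c,c),c)$.
\end{example}

\begin{example}\label{counter}
In \cite[Theorem 2.8(a)]{LS}, it is asserted that for every choice of $c'$ the coefficient of $m_{2i}$ in the normal form is $(m_{2i}(c,\ldots,c),c)$. The previous example suggests that this cannot hold for $i=2$. To confirm this, we expand \eqref{fM}. Since $\eta=\tau+qt_1\tau^3+\cdots$, we get
\[
f_{N_t}=(c,c)\,\tau+\tfrac43\,t_1\,\tau^3+\bigl(\tfrac65\,t_2+3q\,t_1^2\bigr)\tau^5+\cdots .
\]
Let $V=\CC^2$ be purely even, with the standard inner product, and let $c=(1,0)$. Let $M$ and $M'$ be the normal forms with $t=(1,0,0,\ldots)$, built from $c'=(1,0)$ and $c'=(1,1)$, respectively. They have the same curvature and the same value of $(m_2(c,c),c)$, and all their other operations vanish. The asserted formula, applied to $M$ with $c'=(1,1)$, would therefore make $M$ gauge equivalent to $M'$. But $q=1$ for $M$ and $q=2$ for $M'$, so the coefficients of $\tau^5$ in $f_M$ and $f_{M'}$ are $3$ and $6$. Hence $M$ and $M'$ are not gauge equivalent. The same pair contradicts the criterion of \cite[Corollary 2.11(a)]{LS}.
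\end{example}

\begin{remark}
The correction concerns only the coefficients. In Theorem \ref{cyc}(a), take $c'=c/(c,c)$ if $(c,c)\neq0$, and any admissible $c'$ otherwise. The inner product is then nondegenerate on the span of $c$ and $c'$. So the structural conclusion of \cite{LS} stands: a nontrivially curved cyclic $A_\infty$-algebra is gauge equivalent to the orthogonal sum of an algebra with zero structure and an algebra of dimension at most two whose operations all have even arity.
\end{remark}

\end{document}
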